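# A short proof of well-posedness for the "good" Boussinesq equation on the half-line with Robin data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Mantzavinos proved local well-posedness of the "good" Boussinesq equation on the half-line with Robin data, using the unified transform. We give a short proof with the same Sobolev exponents and the same form of lifespan. A first-order substitution turns the Robin problem into the self-adjoint problem for a clamped beam. The boundary data are then removed by subtracting a free wave on the whole line. We also prove unconditional uniqueness for $s>1/2$, and show that for $0\le s<1/2$ a solution is determined by its data and exactly one more scalar.

## 1. Results

Fix $\gamma,\delta\in\mathbb R$. For $x>0$ and $0<t<T$, consider

$$
\begin{gathered}
u_{tt}-u_{xx}+u_{xxxx}+w_{xx}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\\
(u_x+\gamma u)|_{x=0}=\alpha,\qquad (u_{xx}+\delta u_x)|_{x=0}=\beta .
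\end{gathered}\tag{1}
$$

This is the *linear problem* when $w$ is given, and the *Boussinesq problem* when $w=u^2$.

Sobolev spaces on intervals carry the restriction norm. We write $H^r=H^r(0,\infty)$, and $C_0$ for the continuous functions on $[0,\infty)$ that vanish at infinity. Put

$$X_T^s=C([0,T];H^s)\cap C^1([0,T];H^{s-2}),\qquad Y_T^s=X_T^s\cap L^4(0,T;L^\infty).$$

The data $d=(u_0,u_1,\alpha,\beta)$ have finite norm

$$\|d\|=\|u_0\|_{H^s}+\|u_1\|_{H^{s-2}}+\|\alpha\|_{H^{(2s-1)/4}(0,T)}+\|\beta\|_{H^{(2s-3)/4}(0,T)}.$$

Equations hold in distributions, and boundary conditions hold after averaging in time. Precisely, for $\theta\in C_c^\infty(0,T)$ let $u^\theta=\int u(\cdot,t)\theta(t)\,dt$. A boundary condition of order $n$ means that every $u^\theta$ lies in $C^n[0,\infty)$ and satisfies the averaged condition. For $u\in X^s_T$ with $s>1/2$, this smoothness is automatic: the equation gives $u^\theta\in H^{s+2}\subset C^2$.

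In both theorems, $c=c(s,\gamma,\delta,T)$ stays bounded as $T\to0$.

**Theorem 1.** *Let $\frac12<s<\frac92$, $s\notin\mathbb Z+\frac12$, and assume*

$$
\begin{aligned}
u_0'(0)+\gamma u_0(0)&=\alpha(0)&&\text{if }s>\tfrac32,\\
u_0''(0)+\delta u_0'(0)&=\beta(0)&&\text{if }s>\tfrac52,\\
u_1'(0)+\gamma u_1(0)&=\alpha'(0)&&\text{if }s>\tfrac72.
\end{aligned}\tag{2}
$$

*(a) For $w\in L^2(0,T;H^s)$, the linear problem has exactly one solution in $X_T^s$, and $\|u\|_{X^s_T}\le c(\|d\|+\|w\|_{L^2H^s})$.*

*(b) The Boussinesq problem has at most one solution in $X_T^s$. If $c^2\|d\|\sqrt T<1$, a solution exists, satisfies $\|u\|_{X_T^s}\le c\|d\|$, and is a locally Lipschitz function of $d$.*

**Theorem 2.** *Let $0\le s<\frac12$. To each solution $u\in Y_T^s$ of the Boussinesq problem, formula (13) attaches a number $\kappa(u)$ with the following properties.*

*(a) Given $d$ and $\kappa$, there is at most one solution in $Y_T^s$ with $\kappa(u)=\kappa$. If $c^2(\|d\|+|\kappa|)\sqrt T<1$, it exists, satisfies $\|u\|_{Y_T^s}\le c(\|d\|+|\kappa|)$, and is a locally Lipschitz function of $(d,\kappa)$.*

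*(b) The linear problem has a linear solution operator $S$ with*

$$\|S[d;w]\|_{Y_T^s}\le c\big(\|d\|+\|w\|_{L^1(H^s\cap C_0)}\big),$$

*such that the solutions with $\kappa(u)=0$ are exactly the fixed points of $u\mapsto S[d;u^2]$.*

### Previous results

Linares [Li] treated the whole line at $s=0$ with Strichartz estimates. Half-line problems with individual boundary values prescribed were treated by Xue [X], Himonas–Mantzavinos [HM], and Compaan–Tzirakis [CT]. The last paper reaches $s>-1/4$ when $u$ and $u_x$ are prescribed.

For (1), the best result, and the only proof I know, is due to Agarwal and Mantzavinos [AM]. Theorem 1 is their Theorems 1.1 and 1.2. They prove uniqueness among fixed points of $u\mapsto S[d;u^2]$, for a linear solution operator $S$ that they construct. Here it holds among all distributional solutions.

Theorem 2 with $\kappa=0$ gives their Theorem 1.3, in the same fixed-point sense and without restricting uniqueness to a ball. They assume $u_1=p_1'$ and $\beta=p_2'$, and use the norms $\|p_1\|_{H^{s-1}}$ and $\|p_2\|_{H^{(2s+1)/4}}$, which dominate ours. We do not need that assumption.

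Two points about $s<1/2$ should be noted.

- By Theorem 2(a), the data alone do not determine a distributional solution, even when $d=0$. Every solution operator therefore involves a choice. I do not claim that my choice is the one in [AM], but Theorem 2 accounts for all solutions in $Y^s_T$.
- Our auxiliary linear estimate uses $L^1(H^s\cap C_0)$ where [AM, Theorem 1.4] has $L^1H^s$, because $w(0,t)$ enters the weak form of (1). This costs nothing in the nonlinear theorem.

### What is new

The proof in [AM] derives a contour-integral solution formula and estimates each piece of the contour. It also needs time-trace estimates for the free and forced Cauchy problems, one of which uses the Hilbert transform with $A_2$ weights. For $s<1/2$ it adds a van der Corput argument for the boundary integral.

We replace all of this by two observations.

1. For a suitable function $g$, the substitution $v=u_x+g(x)u$ converts both Robin conditions into clamped ones. The error it creates is a bounded perturbation.
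2. Any clamped boundary data are attained by a free wave on the whole line. Its initial values need not vanish, since the spectral theorem corrects them.

Theorem 1 then needs only Plancherel's theorem, the spectral theorem, and textbook facts on Sobolev spaces. Theorem 2 also uses the classical Strichartz estimate for the Schrödinger equation on $\mathbb R$.

With constant $g$, the substitution is a classical device for second-order equations; see [BF]. The change of variable $\tau=\pm k^2$ in Lemma 4 is familiar from estimates for boundary operators, as in [CT, AM].

## 2. Standard facts

Fix $T_0$ and let $T\le T_0$. Constants $C$ depend only on the Sobolev exponent, $\gamma$, $\delta$ and $T_0$. Taking $T_0=\max(1,T)$ then gives the stated behaviour of $c$. Functions may be complex-valued, and pairings are bilinear.

**Sobolev spaces.** We use the following facts ([LM, Ch. 1], [Tr, Ch. 2]). Let $r\ge0$, $r\notin\mathbb Z+\frac12$.

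- The closure $H_0^r$ of $C_c^\infty(0,\infty)$ in $H^r$ consists of the $f$ with $f^{(j)}(0)=0$ for all $j<r-\frac12$. Its dual is $H^{-r}$.
- $[L^2,H_0^2]_{r/2}=H_0^r$ for $r\le2$, and $[H^2,H^4]_{(r-2)/2}=H^r$ for $2\le r\le4$.
- $H^r\cap L^\infty$ is an algebra. For $r>\frac12$ this space is $H^r$. For $0<r<\frac12$ the claim is immediate from the difference-quotient norm.

On $\mathbb R$, the operator $D=\partial_x-1$ has inverse $f\mapsto-\int_0^\infty e^{-\xi}f(\cdot+\xi)\,d\xi$. Both operators preserve the property of vanishing on $(0,\infty)$. Hence $D:H^r\to H^{r-1}$ is an isomorphism for every real $r$. Expanding $D^nf$ and bootstrapping gives

$$f\in\textstyle\bigcup_\rho H^\rho,\quad f^{(n)}\in H^r\quad\Longrightarrow\quad f\in H^{r+n}.\tag{3}$$

**The clamped operator.** Let $A\ge0$ be the self-adjoint operator of the form $\int|f''|^2$ on $H_0^2$. Thus $A=\partial_x^4$ on $H^4\cap H_0^2$. Put $B=\sqrt A$, and let $\mathcal H^r$, $r\in\mathbb R$, be the Hilbert scale with norms $\|(1+B)^{r/2}f\|_{L^2}$. Its elements restrict to distributions on $(0,\infty)$, and $A$ restricts to $\partial_x^4$. For $r\notin\mathbb Z+\frac12$,

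$$
\mathcal H^r=\begin{cases}
H^r,&-\frac52<r<\frac12,\\
\{f\in H^r:f(0)=0\},&\frac12<r<\frac32,\\
\{f\in H^r:f(0)=f'(0)=0\},&\frac32<r\le4.
\end{cases}\tag{4}
$$

Indeed, for $0\le r\le2$, interpolate between $\mathcal H^0=L^2$ and $\mathcal H^2=H_0^2$. For $2\le r\le4$, interpolate between $\mathcal H^2$ and $\mathcal H^4$, using the projection $f\mapsto f-f(0)(1+x)e^{-x}-f'(0)xe^{-x}$ of $H^r$ onto $H^r\cap H_0^2$. In particular $\mathcal H^r=H_0^r$ for $0\le r<\frac52$, and duality gives the negative range.

**Lemma 3.** *Let $f\in L^1(0,T;\mathcal H^{r-2})$. The solutions $y\in C([0,T];\mathcal H^r)$ of $y_{tt}+Ay=f$ are exactly*

$$y(t)=\cos(tB)y_0+\frac{\sin tB}{B}y_1+\int_0^t\frac{\sin (t-t')B}{B}f(t')\,dt'\tag{5}$$

*with $(y_0,y_1)\in\mathcal H^r\times\mathcal H^{r-2}$. They satisfy $(y,y_t)|_{t=0}=(y_0,y_1)$, $y^\theta\in\mathcal H^{r+2}$, and*

$$\|y\|_{C\mathcal H^r}+\|y_t\|_{C\mathcal H^{r-2}}\le C\big(\|y_0\|_{\mathcal H^r}+\|y_1\|_{\mathcal H^{r-2}}+\|f\|_{L^1\mathcal H^{r-2}}\big).$$

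*Proof.* Since $|\sin t\lambda|/\lambda\le(1+T)/(1+\lambda)$, the spectral theorem shows that (5) is a solution with these initial values and this bound. The identity $Ay^\theta=f^\theta-y^{\theta''}$ gives $y^\theta\in\mathcal H^{r+2}$.

Conversely, after subtracting a function of the form (5), we may assume $f=0$ and $y(0)=0$. Then $y\in C^2\mathcal H^{r-4}$; let $y_1=y_t(0)$. Projecting onto $\{B\le n\}$ and letting $n\to\infty$ gives $y=B^{-1}\sin(tB)y_1$. Finally, $\inf_{\lambda\ge1}\int_0^T\sin^2(t\lambda)\,dt>0$, so $y\in L^2\mathcal H^r$ forces $y_1\in\mathcal H^{r-2}$. ∎

## 3. The clamped beam

Consider

$$v_{tt}+v_{xxxx}=f,\qquad (v,v_t)|_{t=0}=(v_0,v_1),\qquad (v,v_x)|_{x=0}=(h_0,h_1),\tag{6}$$

and write $\|h\|=\|h_0\|_{H^{(2\sigma+1)/4}(0,T)}+\|h_1\|_{H^{(2\sigma-1)/4}(0,T)}$.

**Lemma 4.** *For every real $\sigma$ there is a linear map $h\mapsto\ell$ such that*

$$\ell_{tt}+\ell_{xxxx}=0,\qquad(\ell,\ell_x)|_{x=0}=(h_0,h_1),\qquad\|\ell\|_{X_T^\sigma}\le C\|h\|.$$

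*Proof.* Extend $h_j$ to $\mathbb R$ with minimal norm. Multiply it by a fixed $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $[0,T_0]$, and call the result $h_j$ again. Because of the cutoff, $|\hat h_j(\tau)|\le C\|h\|$ for $|\tau|\le1$. Define

$$\ell(x,t)=\frac1\pi\sum_\pm\int_0^\infty e^{\pm ik^2t}\big(a_0^\pm(k)\cos kx+a_1^\pm(k)\sin kx\big)\,dk,\qquad a_j^\pm(k)=k^{1-j}\hat h_j(\pm k^2).$$

This solves the equation on all of $\mathbb R^2$. Substituting $\tau=k^2$ for $k\ge1$ gives

$$\int_0^\infty(1+k^2)^\sigma|a_j^\pm|^2\,dk\le C\|h\|^2+C\int_1^\infty\tau^{\sigma-j+1/2}|\hat h_j(\pm\tau)|^2\,d\tau\le C\|h\|^2.\tag{7}$$

Plancherel's theorem in $x$ now gives $\ell\in X_T^\sigma$ and the bound.

Averaging against $\theta$ replaces $e^{\pm ik^2t}$ by the rapidly decreasing factor $\hat\theta(\mp k^2)$. So $\ell^\theta$ is smooth, and for $j=0,1$,

$$\partial_x^j\ell^\theta(0)=\frac1{2\pi}\int_{\mathbb R}\hat h_j(\tau)\hat\theta(-\tau)\,d\tau=\langle h_j,\theta\rangle.\qquad∎$$

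**Proposition 5.** *Let $-\frac12<\sigma<\frac72$, $\sigma\notin\mathbb Z+\frac12$. Assume $v_0(0)=h_0(0)$ if $\sigma>\frac12$, $v_0'(0)=h_1(0)$ if $\sigma>\frac32$, and $v_1(0)=h_0'(0)$ if $\sigma>\frac52$. Then (6) has exactly one solution in $X_T^\sigma$, and*

$$\|v\|_{X_T^\sigma}\le C\big(\|v_0\|_{H^\sigma}+\|v_1\|_{H^{\sigma-2}}+\|h\|+\|f\|_{L^2H^{\sigma-2}}\big),$$

*whenever the right side is finite.*

*Proof.* We first arrange that $f\in L^2\mathcal H^{\sigma-2}$. By (4) this is automatic for $\sigma<\frac52$. For $\sigma>\frac52$ it means $f(0,t)=0$. In that case extend $f(0,\cdot)\in L^2(0,T)$ by zero and put

$$G(t)=\int_0^t\sin(t-t')f(0,t')\,dt'.$$

Then $G(0)=G'(0)=0$ and $\|\chi G\|_{H^2(\mathbb R)}\le C\|f\|_{L^2H^{\sigma-2}}$. Subtracting $G(t)e^{-x}$ from $v$ replaces $f$ by $f-f(0,t)e^{-x}$, and $(h_0,h_1)$ by $(h_0-G,h_1+G)$. Since $(2\sigma+1)/4<2$, all hypotheses and bounds are preserved.

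Now take $\ell$ from Lemma 4. The traces $\ell(0,t)$, $\ell_x(0,t)$, $\ell_t(0,t)$ are continuous for $\sigma>\frac12,\frac32,\frac52$ respectively, and then equal $h_0,h_1,h_0'$. By (4), the compatibility conditions therefore say exactly that

$$y_0:=v_0-\ell(\cdot,0)\in\mathcal H^\sigma,\qquad y_1:=v_1-\ell_t(\cdot,0)\in\mathcal H^{\sigma-2}.$$

Define $y$ by (5). Since $y^\theta\in\mathcal H^{\sigma+2}$ and $\sigma+2>\frac32$, we have $y=y_x=0$ at $x=0$. So $v=\ell+y$ solves (6) with the stated bound.

For uniqueness, let $v$ be a solution with zero data and $f=0$. We may lower $\sigma$ into $(-\frac12,0]$, and then $v\in C\mathcal H^\sigma\cap C^1\mathcal H^{\sigma-2}$ by (4). For every $\theta$ we have $(v^\theta)''''=-v^{\theta''}$. Two applications of (3) give $v^\theta\in H^4$, and the boundary conditions put $v^\theta$ in the domain of $A$. Thus $v_{tt}+Av=0$, and $v=0$ by Lemma 3. ∎

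## 4. Proof of Theorem 1

Sections 4.1 and 4.2 also cover $0\le s<\frac12$.

### 4.1. The substitution

Choose a real function $g$ with

$$g+1\in C_c^\infty(\mathbb R),\qquad g(0)=\gamma,\qquad g'(0)=\gamma(\gamma-\delta),$$

and let $Q=\partial_x+g$. Then $Q=m^{-1}Dm$, where $m(x)=\exp\int_0^x(g+1)$ is positive, smooth, and constant for large $x$. So $Q:H^r\to H^{r-1}$ is an isomorphism for every $r$.

Put $v=Qu$. Then $u^\theta\in C^2[0,\infty)$ if and only if $v^\theta\in C^1[0,\infty)$. At $x=0$,

$$v=u_x+\gamma u,\qquad v_x=(u_{xx}+\delta u_x)+(\gamma-\delta)(u_x+\gamma u).$$

In the interior,

$$Q(u_{tt}-u_{xx}+u_{xxxx}+w_{xx})=v_{tt}+v_{xxxx}-F(u,w),$$

where

$$F(u,w)=Q(u-w)_{xx}+[\partial_x^4,g]u.$$

Hence $u\in X_T^s$ solves (1) if and only if $v\in X_T^{s-1}$ solves (6) with

$$v_j=Qu_j,\qquad h_0=\alpha,\qquad h_1=\beta+(\gamma-\delta)\alpha,\qquad f=F(u,w).\tag{8}$$

The operator $F$ has order three. With $\sigma=s-1$, it therefore maps $H^s\times H^s$ boundedly into $H^{\sigma-2}$, which is the forcing space of Proposition 5.

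### 4.2. The fixed point

Let $Z$ be the algebra $H^s\cap C_0$, which equals $H^s$ for $s>\frac12$. Set

$$E_t=X_t^s,\ \ q=2\quad\text{if }s>\tfrac12;\qquad E_t=X_t^s\cap L^4(0,t;C_0),\ \ q=1\quad\text{if }s<\tfrac12 .$$

For an interval $I\subset(0,t)$, Hölder's inequality gives $\|u\|_{L^{2q}(I;Z)}\le C|I|^{1/4}\|u\|_{E_t}$. Therefore

$$\|u\|_{L^q(I;Z)}\le C|I|^{1/4}\|u\|_{E_t},\qquad \|u\tilde u\|_{L^q(I;Z)}\le C|I|^{1/2}\|u\|_{E_t}\|\tilde u\|_{E_t}.\tag{9}$$

**Lemma 6.** *Let $K:L^q(0,T;Z)^2\to E_T$ be linear, with*

$$\|K(u,w)\|_{E_t}\le C\big(\|u\|_{L^q(0,t;Z)}+\|w\|_{L^q(0,t;Z)}\big),\qquad 0<t\le T.\tag{10}$$

*For $U\in E_T$ consider the equation*

$$u=U+K(u,w).\tag{11}$$

*(a) For given $w\in L^q(0,T;Z)$ there is exactly one solution in $E_T$, and $\|u\|_{E_t}\le C(\|U\|_{E_t}+\|w\|_{L^q(0,t;Z)})$ for $t\le T$.*

*(b) For $w=u^2$ there is at most one solution in $E_T$. There is a constant $c$ such that, if $\|U\|_{E_T}\le N$ and $c^2N\sqrt T<1$, a solution exists, has norm at most $cN$, and is Lipschitz in $U$.*

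*Proof.* (a) Let $\|u\|_*=\sup_{\tau\le t}e^{-\lambda\tau}\|u\|_{E_\tau}$. Cut $(0,\tau)$ at the points $\tau-n/\lambda$. By (9),

$$\|u\|_{L^q(0,\tau;Z)}\le C\lambda^{-1/4}\sum_{n\ge0}e^{\lambda\tau-n}\|u\|_*.$$

So $\|K(u,0)\|_*\le\frac12\|u\|_*$ for a fixed large $\lambda$. The Neumann series proves (a).

(b) Let $\Gamma(u)$ be the solution from (a) with $w=u^2$. By (a) and (9), there is a constant $c$ such that, in $E_T$,

$$\|\Gamma(u)\|\le\tfrac c2\big(\|U\|+\sqrt T\|u\|^2\big),\qquad \|\Gamma(u)-\Gamma(\tilde u)\|\le\tfrac c2\sqrt T\,\|u+\tilde u\|\,\|u-\tilde u\|.$$

If $\varrho=c^2N\sqrt T<1$, then $\Gamma$ maps the closed ball of radius $cN$ into itself and contracts by the factor $\varrho$. Its fixed point is Lipschitz in $U$ with constant $C/(1-\varrho)$.

Finally, let two solutions $u,\tilde u\in E_T$ agree on $(0,t_0)$, where $t_0\ge0$. By (a) and (9),

$$\|u-\tilde u\|_{E_t}\le C\sqrt{t-t_0}\,\|u+\tilde u\|_{E_T}\|u-\tilde u\|_{E_t}.$$

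So they agree on a further interval whose length does not depend on $t_0$, and hence on $[0,T]$. ∎

### 4.3. Conclusion

Let $s$ be as in Theorem 1, and $\sigma=s-1$. Under (8), conditions (2) become the compatibility conditions of Proposition 5.

Let $QU$ solve (6) with the data (8) and zero forcing. Let $QK(u,w)$ solve (6) with zero data and forcing $F(u,w)$. Proposition 5 gives $\|U\|_{E_T}\le C\|d\|$. Applied on $[0,t]$, it also gives (10).

By §4.1 and the uniqueness in Proposition 5, problem (1) is equivalent to (11). Lemma 6 now proves Theorem 1, after enlarging $c$. ∎

## 5. Proof of Theorem 2

Let $0\le s<\frac12$ and $\sigma=s-1$. We keep $Q$, the data (8), and the wave $\ell$ of Lemma 4. Two additions are needed: an $L^4L^\infty$ bound, and a treatment of $\mathcal H^{s-3}$, which now differs from $H^{s-3}$.

### 5.1. The $L^4L^\infty$ bound

**Lemma 7.** *We have $\|Q^{-1}\ell\|_{L^4(0,T;C_0)}\le C\|h\|$. If $y$ is given by (5), then*

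$$\|Q^{-1}y\|_{L^4(0,T;C_0)}\le C\big(\|y_0\|_{\mathcal H^{-1}}+\|y_1\|_{\mathcal H^{-3}}+\|f\|_{L^1\mathcal H^{-3}}\big).$$

*Proof.* For $v\in CH^{-1}$, the difference $D^{-1}v-Q^{-1}v=D^{-1}\big((g+1)Q^{-1}v\big)$ is bounded in $CH^1$. So we may replace $Q$ by $D$.

*Step 1: exponential waves.* For $a\in C_c^\infty(0,\infty)$ and $\mu\in\{i,-i,-1\}$, let

$$W_\mu a=\int_0^\infty e^{\pm ik^2t+\mu kx}a(k)\,dk.$$

The Strichartz estimate [Ca, Theorem 2.3.3] states that $\|e^{it\partial_x^2}\phi\|_{L^4(\mathbb R;L^\infty(\mathbb R))}\le C\|\phi\|_{L^2(\mathbb R)}$. It gives $\|W_{\mu}a\|_{L^4L^\infty}\le C\|a\|_{L^2}$ for $\mu=\pm i$.

The same bound holds on $x>0$ for $\mu=-1$. Indeed,

$$e^{-kx}=\int_{\mathbb R}e^{ik\xi}\frac{x\,d\xi}{\pi(x^2+\xi^2)},$$

so $W_{-1}a(x,t)$ is an average of the values $W_ia(\xi,t)$. Since $D^{-1}$ divides $a$ by $\mu k-1$, in all three cases

$$\|D^{-1}W_\mu a\|_{L^4C_0}\le C\|(1+k^2)^{-1/2}a\|_{L^2}.\tag{12}$$

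With (7) and density, this proves the claim for $\ell$.

*Step 2: diagonalizing $A$.* Let

$$\psi(x)=e^{-x}+\sin x-\cos x,\qquad \Psi a(x)=\pi^{-1/2}\int_0^\infty\psi(kx)a(k)\,dk.$$

This Fourier kernel is classical (see [Gu, AN]). We check directly that $\Psi$ is unitary. We have

$$
\begin{aligned}
\psi(kx)\psi(lx)={}&\cos (k-l)x+e^{-(k+l)x}-\sin (k+l)x\\
&+e^{-kx}(\sin lx-\cos lx)+e^{-lx}(\sin kx-\cos kx).
\end{aligned}
$$

Integrate against $e^{-\varepsilon x}\,dx$ over $(0,\infty)$ and let $\varepsilon\to0$. The first term gives $\varepsilon/(\varepsilon^2+(k-l)^2)$, which is $\pi$ times an approximate identity. The rest converges, locally uniformly in $k,l>0$, to

$$\frac1{k+l}-\frac1{k+l}+\frac{l-k}{k^2+l^2}+\frac{k-l}{k^2+l^2}=0.$$

So $\|\Psi a\|_{L^2}=\|a\|_{L^2}$ for $a\in C_c^\infty(0,\infty)$. Being a symmetric isometry, $\Psi$ extends to a unitary operator.

Since $\psi''''=\psi$ and $\psi(0)=\psi'(0)=0$, we have $A\Psi a=\Psi(k^4a)$ for these $a$. They form a core for multiplication by $k^4$. Hence $B=\Psi k^2\Psi^{-1}$.

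*Step 3.* It follows that $e^{\pm itB}\Psi a$ is a fixed linear combination of the three waves $W_\mu a$. By (12) and density,

$$\|D^{-1}e^{\pm itB}\phi\|_{L^4C_0}\le C\|\phi\|_{\mathcal H^{-1}}.$$

This handles the first term of (5). For the second, write

$$\frac{\sin tB}{B}=\sin(tB)(1+B)^{-1}+\frac{\sin tB}{B}(1+B)^{-1}.$$

The first part is covered by the preceding bound, and the other maps $\mathcal H^{-3}$ boundedly into $\mathcal H^1\subset H^1$. Minkowski's inequality then handles the integral in (5). ∎

### 5.2. The integral equation

**Initial values.** Let $\eta=x^2e^{-x}$. By (4), $\mathcal H^{3-s}=H_0^{3-s}\oplus\mathbb C\eta$. By duality,

$$y_1\longmapsto\big(y_1|_{(0,\infty)},\ \langle y_1,\eta\rangle\big)$$

is an isomorphism from $\mathcal H^{s-3}$ onto $H^{s-3}\times\mathbb C$. This is the source of the extra scalar.

Given $(d,\kappa)$, let $y_1$ correspond to $(Qu_1-\ell_t(\cdot,0),\kappa)$. Let $y_0=Qu_0-\ell(\cdot,0)$, which lies in $H^{s-1}=\mathcal H^{s-1}$. For a solution $u$ we define

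$$\kappa(u)=\frac{d}{dt}\Big|_{t=0}\big\langle Qu(t)-\ell(t),\eta\big\rangle.\tag{13}$$

We show in §5.3 that this derivative exists.

**Forcing.** Separate the third-order part of $F$:

$$F(u,w)=z_{xxx}+f_1,\qquad z=(1+4g')u-w,\qquad \|f_1\|_{H^{s-2}}\le C(\|u\|_{H^s}+\|w\|_{H^s}).$$

For $b\in L^1(0,T)$, define $f_b\in L^1\mathcal H^{s-3}$ by

$$\langle f_b,\phi\rangle=-\langle z,\phi'''\rangle-b\,\phi''(0)+\langle f_1,\phi\rangle,\qquad\phi\in\mathcal H^{3-s}.$$

It restricts to $F(u,w)$ for every $b$. Integration by parts suggests the choice $b=z(0,\cdot)$. For $u,w\in L^1Z$, our integral equation is

$$u=Q^{-1}(\ell+y),\qquad y\text{ given by (5) with }f=f_b,\quad b=z(0,\cdot).\tag{14}$$

This has the form (11), with $K$ coming from the integral in (5) and $U$ linear in $(d,\kappa)$. Lemmas 3, 4 and 7 give (10) and $\|U\|_{E_T}\le C(\|d\|+|\kappa|)$. So Lemma 6 applies to (14).

### 5.3. Equivalence with (1)

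Suppose $y\in C([0,T];H^{s-1})$ satisfies $y_{tt}+y_{xxxx}=z_{xxx}+f_1$. By (3), $y^\theta\in H^1$. The function $\zeta=(y^\theta)'-z^\theta$ satisfies $\zeta'''=f_1^\theta-y^{\theta''}\in H^{-2}$, so $\zeta\in H^1$ as well.

If $y^\theta(0)=0$, then for $\phi\in H^4\cap H_0^2$,

$$\int y^\theta\phi''''=-\int(z^\theta+\zeta)\phi'''=-\int z^\theta\phi'''+\zeta(0)\phi''(0)+\langle\zeta''',\phi\rangle.$$

In other words, for any $b$,

$$\langle y^{\theta''}+Ay^\theta-f_b^\theta,\phi\rangle=\big(\zeta(0)+b^\theta\big)\phi''(0).\tag{15}$$

**From (14) to (1).** Let $u\in E_T$ and $w\in L^1Z$ satisfy (14). Then $v=\ell+y$ satisfies the equation and initial conditions in (6), with the data (8). Since $y^\theta\in\mathcal H^{s+1}$, we have $y^\theta(0)=0$.

As $z^\theta$ is continuous, $y^\theta\in C^1[0,\infty)$ and $\zeta(0)+b^\theta=(y^\theta)'(0)$. The left side of (15) vanishes, so $(y^\theta)'(0)=0$. By §4.1, $u$ solves (1). Also $\kappa(u)=\langle y_1,\eta\rangle=\kappa$.

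**From (1) to (14).** Let $u\in Y_T^s$ solve the Boussinesq problem, and put $y=Qu-\ell$. Then $w=u^2$ and $z$ lie in $L^2(H^s\cap L^\infty)$. By §4.1, $y^\theta\in C^1[0,\infty)$ and $y^\theta(0)=(y^\theta)'(0)=0$. Hence $z^\theta=(y^\theta)'-\zeta$ is continuous, and

$$|\zeta(0)|=|z^\theta(0)|\le\|z\|_{L^2L^\infty}\|\theta\|_{L^2}.$$

So there is $b\in L^2(0,T)$ with $b^\theta=z^\theta(0)=-\zeta(0)$ for all $\theta$. By (15), $y_{tt}+Ay=f_b$.

Lemma 3 now shows that $y$ has the form (5). In particular the derivative (13) exists, and $y_0,y_1$ are those of §5.2 with $\kappa=\kappa(u)$. Lemma 7 gives $u\in E_T$. Therefore $z\in L^2C_0$ and $b=z(0,\cdot)$, which is (14).

**Conclusion.** The solutions in $Y_T^s$ with $\kappa(u)=\kappa$ are exactly the solutions in $E_T$ of (14) with $w=u^2$. Lemma 6(b) proves Theorem 2(a). Define $S[d;w]$ as the solution of (14) with $\kappa=0$ and $w$ given. Then Lemma 6(a) proves Theorem 2(b). ∎
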